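# Recoloring list colorings in trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the List Recoloring Problem, two list colorings of a graph are given, and one has to decide whether the first can be turned into the second by changing one color at a time, using only list colorings. The problem is known to be PSPACE-complete for graphs of treewidth two, and polynomial for caterpillars. We settle the case of treewidth one by giving a polynomial time algorithm for all forests, with arbitrary lists. It repeatedly replaces colors by pairs of colors, and handles the exponentially large graphs that arise by dynamic programming over contractions.

## 1 Introduction

A *reconfiguration problem* asks whether one solution of a combinatorial problem can be changed into another by small steps, without leaving the set of solutions [11]. A much studied example is *List Recoloring*, also called List Coloring Reconfiguration. An instance consists of a graph $G$, a list $L(v)$ of colors for every vertex $v$, and two proper colorings $\alpha$ and $\beta$ that respect the lists. A step changes the color of one vertex, and must again produce such a coloring. The question is whether $\beta$ can be reached from $\alpha$.

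With three colors in total, this can be decided in polynomial time by the method of Cereceda et al [7] (see [10]). With four colors it is PSPACE-complete, even for bipartite planar graphs [2]. Restricting the width of $G$ helps little. Wrochna [14] proved PSPACE-completeness for bounded bandwidth, and Hatanaka et al [9] proved it for graphs of pathwidth two, and thus for treewidth two.

On the positive side, Bonsma [1] introduced a dynamic programming method in order to reroute shortest paths in planar graphs. Connected parts of an exponentially large graph are contracted, and the resulting *encodings* are computed layer by layer. Hatanaka et al [9] adapted this method in 2014 to solve List Recoloring on caterpillars. Bonsma and Paulusma [3] extended the rules to tree decompositions, but then the encodings can be exponentially large, already for trees. These results leave one value of the treewidth undecided. To our knowledge, the complexity of List Recoloring on trees has remained open, even for four colors.

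Our main result is that List Recoloring can be decided in polynomial time on forests (Theorem 14). The number of colors is part of the input. The result also holds when every vertex has its own graph of permitted color changes, and for correspondence colorings.

We use two ideas from [1]: encodings, and the strategy of moving both given solutions to *central solutions*, which are easy to compare. The new ingredient is the choice of layers. We do not decompose the tree. Instead we pass to an equivalent instance on the same tree, in which a color is a pair of old colors, and we repeat this. Between two rounds we remove the vertices whose color can never change, as is done once in [7]. We show that such vertices appear only during linearly many rounds, after which every remaining vertex can be treated on its own. Statements marked with a star are proved in full in the appendix.

## 2 Preliminaries

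Graphs are finite and simple, and an edge is a set of two vertices. The *line graph* $\Lambda(X)$ of a graph $X$ has vertex set $E(X)$, where two distinct edges are adjacent if they intersect. Its $j$-fold iterate is $\Lambda^j(X)$. For any set $D$, the graph $X-D$ is obtained by deleting the vertices of $X$ that lie in $D$. A graph is *2-connected* if it is connected, has at least three vertices, and has no cut vertex.

A *system* $\mathcal X$ consists of a forest $T$ and a graph $X_v$ for every $v\in V(T)$. We call $X_v$ the *palette* of $v$, and its vertices *colors*. Different palettes may share colors. A *coloring* of $\mathcal X$ is a map $\gamma$ with $\gamma(v)\in V(X_v)$ for all $v$, and $\gamma(u)\ne\gamma(v)$ for all $uv\in E(T)$. The empty forest has one coloring.

A *step* leads from one coloring to another by moving the color of a single vertex $v$ along an edge of $X_v$. We write $\gamma\leadsto\delta$ if a sequence of steps leads from $\gamma$ to $\delta$. This is an equivalence relation. A vertex $v$ is *frozen* in $\gamma$ if $\delta(v)=\gamma(v)$ for all $\delta$ with $\gamma\leadsto\delta$.

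List Recoloring on forests is the case where $X_v$ is the complete graph on $L(v)$. We need general palettes because they arise during the algorithm. (Recoloring along one graph that is common to all vertices was studied in [12].)

Throughout, the input is a system $\mathcal X$ on a nonempty forest $T$, with colorings $\alpha$ and $\beta$. We denote
$$n=|V(T)|,\qquad N=\sum_{v\in V(T)}|V(X_v)|.$$
No palette is empty, so $n\le N$.

**Outline** In Section 3 we assign to a coloring an infinite sequence of systems, called its tower, and show how to work with the first $k$ levels in time polynomial in $N$ and $k$. In Section 4 we prove that frozen vertices occur only below level $N$. In Section 5 we characterize $\alpha\leadsto\beta$ in terms of the levels up to $N$, which gives the algorithm.

## 3 A Dynamic Programming Algorithm for Lifted Colorings

We first show why the usual encodings do not suffice. Take a vertex $v$ with list $\{0,1\}$, and attach paths $v,u_i,w_i$ for $i=1,\dots,r$, with $L(u_i)=\{0,2,3\}$ and $L(w_i)=\{2,3\}$. While $v$ has color $1$, all colorings of the other vertices are reachable from each other. While $v$ has color $0$, no other vertex can move. So contracting all steps that do not recolor $v$ leaves a star with $2^r$ leaves. We will group colorings in a different way, which treats all vertices at once.

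**Definition 1 (Lift)** *For a system $\mathcal X$, let $\Lambda(\mathcal X)$ be the system on the same forest with palettes $\Lambda(X_v)$. A coloring $\varphi$ of $\Lambda(\mathcal X)$ is a* lift *of a coloring $\gamma$ of $\mathcal X$ if $\gamma(v)\in\varphi(v)$ for all $v$.*

So a lift chooses for every vertex an edge at its current color, such that adjacent vertices choose different edges. The colorings with a given lift $\varphi$ turn out to be reachable from each other, and $\varphi$ can represent all of them.

**Lemma 2 (\*)** *Let $\varphi$ and $\psi$ be colorings of $\Lambda(\mathcal X)$.*

*(i) For every vertex $v$ and every $a\in\varphi(v)$, $\varphi$ is a lift of some coloring $\gamma$ with $\gamma(v)=a$.*

*(ii) If $\varphi$ is a lift of $\gamma$ and $\psi$ is a lift of $\delta$, then $\gamma\leadsto\delta$ if and only if $\varphi\leadsto\psi$.*

Taking $\psi=\varphi$ shows that a coloring that has a lift has no frozen vertices. The following *release procedure* shows that frozen vertices are the only obstacle to lifting a coloring $\gamma$.

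Initially no vertex is released. As long as possible, choose an unreleased vertex $v$ and a neighbor $c$ of $\gamma(v)$ in $X_v$, such that no unreleased neighbor of $v$ has color $c$. Release $v$, and set $\varphi(v)=\{\gamma(v),c\}$. The coloring $\gamma$ is not changed.

Let $F$ be the set of vertices that are never released. For $v\notin F$, let $D_v=\{\gamma(u)\mid u\in F,\ uv\in E(T)\}$. The *reduced system* has forest $T-F$ and palettes $X_v-D_v$. Its colorings correspond to the colorings of $\mathcal X$ that agree with $\gamma$ on $F$, and this correspondence preserves steps.

**Lemma 3** *The release procedure has the following properties.*

*(i) For every $z\in F$, every neighbor of $\gamma(z)$ in $X_z$ is the color of a neighbor of $z$ that lies in $F$.*

*(ii) In the reduced system, $\varphi$ is a lift of the restriction of $\gamma$ to $T-F$.*

*(iii) $F$ is the set of frozen vertices of $\gamma$.*

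**Proof:** Property (i) is the stopping condition.

For (ii), the color $c$ chosen for $v$ is not in $D_v$, and neither is $\gamma(v)$. So $\varphi(v)$ is an edge of $X_v-D_v$. Consider an edge $uv$ of $T-F$, where $v$ is released before $u$. Then $\gamma(u)\notin\varphi(v)$ and $\gamma(u)\in\varphi(u)$, so $\varphi(u)\ne\varphi(v)$.

By (i), no vertex of $F$ can be the first vertex of $F$ to change its color, so all of them are frozen. By (ii) and Lemma 2, no other vertex is frozen. □

**Definition 4 (Tower)** *A* tower *of $\alpha$ is a sequence of systems $\mathcal X^k$ with colorings $\alpha^k$, for $k\ge0$, where $\mathcal X^0=\mathcal X$ and $\alpha^0=\alpha$. The system $\mathcal X^k$ has forest $T^k$ and palettes $X_v^k$. To obtain the next level, apply the release procedure to $\alpha^k$. This gives sets $F^k$ and $D_v^k$, and a lift $\alpha^{k+1}$. Set*
$$T^{k+1}=T^k-F^k,\qquad X_v^{k+1}=\Lambda(X_v^k-D_v^k).$$

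The choices made by the release procedure will not matter. We fix a tower of $\alpha$ and a tower of $\beta$. They *agree below level $k$* if for all $j<k$, the colorings $\alpha^j$ and $\beta^j$ have the same frozen vertices, and give these the same colors. In that case both towers have the same systems $\mathcal X^0,\dots,\mathcal X^k$.

**Proposition 5** *If the towers agree below level $k$, then $\alpha\leadsto\beta$ if and only if $\alpha^k\leadsto\beta^k$. If $\alpha\leadsto\beta$, then they agree below every level.*

**Proof:** We use induction over $k$; the case $k=0$ is trivial. Suppose that the towers agree below level $k$. If $\alpha\leadsto\beta$, then $\alpha^k\leadsto\beta^k$. These two colorings then have the same frozen vertices with the same colors, so the towers agree below level $k+1$.

Now suppose that they agree below level $k+1$. No sequence of steps from $\alpha^k$ recolors a vertex of $F^k$. So $\alpha^k\leadsto\beta^k$ holds if and only if it holds for the restrictions in the reduced system. By Lemma 2(ii), this is equivalent to $\alpha^{k+1}\leadsto\beta^{k+1}$. □

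For example, let $T$ be a single edge, let both palettes be the path $1,2,3$, and let $\alpha=(1,2)$ and $\beta=(2,1)$. No vertex is frozen. The unique lifts are $\alpha^1=(\{1,2\},\{2,3\})$ and $\beta^1=(\{2,3\},\{1,2\})$. Now both vertices are frozen, with different colors, so $\beta$ is not reachable from $\alpha$.

The palettes $X_v^k$ can grow at least exponentially with $k$, so we cannot construct them. We now show how to avoid this. A *chain* is a sequence of graphs $Z^0,\dots,Z^k$, with *deletion sets* $D^1,\dots,D^k$, such that
$$Z^{j+1}=\Lambda(Z^j)-D^{j+1}\qquad(0\le j<k).$$
For $v\in V(T^k)$, the *chain of $v$ up to level $k$* is given by $Z^j=X_v^j-D_v^j$ for $j<k$, and $Z^k=X_v^k$. Its deletion sets are $D^j=D_v^j$ for $j<k$, and $D^k=\emptyset$.

A color of level $j+1$ is a set of two colors of level $j$. We maintain a table of *stored* colors. It contains all input colors and all members of the deletion sets. With every color of positive level, it also contains both of its elements. Every such color is stored once, as a pair of pointers, so stored colors are easy to compare.

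An edge of $Z^j$ is a color of level $j+1$. We call the edge *hidden* if this color is not stored. In particular, every edge with an unstored end is hidden.

**Definition 6 (Encoding)** *The* encoding *$H^j$ of $Z^j$ is obtained as follows:*

1. *Consider the spanning subgraph of $Z^j$ formed by the hidden edges. In $Z^j$, contract every component of this subgraph into a single* node*. Call the node* open *if the component contains an edge.*
2. *Label every node with the set of stored colors that it contains, and delete the nodes with an empty label.*

The deleted nodes are isolated. So two stored colors lie in the same component of $Z^j$ if and only if their nodes lie in the same component of $H^j$. The next lemma shows that $H^{j+1}$ is determined by $H^j$ and the table. Call distinct stored colors $x$ and $y$ of $Z^{j+1}$ *linked* if

- (a) $x\cap y\neq\emptyset$ and $\{x,y\}$ is not stored, or
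- (b) some open node of $H^j$ contains an element of $x$ and an element of $y$.

**Lemma 7 (\*)** *Let $x$ and $y$ be stored colors of $Z^{j+1}$.*

*(i) $x$ has an unstored neighbor in $Z^{j+1}$ if and only if an element of $x$ lies in an open node of $H^j$.*

*(ii) $x$ and $y$ lie in the same node of $H^{j+1}$ if and only if they are joined by a sequence of stored colors in which consecutive colors are linked.*

*(iii) The node of $x$ is open if and only if $x$ has an unstored neighbor, or $x$ satisfies (a) with some other stored color of $Z^{j+1}$.*

The encodings contain enough information to run the release procedure. Moreover, the edge chosen for a released vertex can be stored by adding at most one color per level, so the table stays small.

**Theorem 8 (\*)** *In time polynomial in $N$ and $k$, one can construct towers of $\alpha$ and $\beta$ far enough to decide whether they agree below level $k$. If they do, one can also decide for every $v\in V(T^k)$ whether $\alpha^k(v)$ and $\beta^k(v)$ lie in the same component of $X_v^k$.*

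## 4 A Linear Bound for the Number of Levels

At most $n$ levels of a tower contain frozen vertices, but there can be long gaps between these levels. If the palettes in the example above are replaced by a path on $\ell$ colors, then nothing freezes before level $\ell-2$. In this section we bound the gaps. The main point is that a few deletions cannot cut a long path out of an iterated line graph, however large that graph has become.

**Lemma 9 (\*)** *Let $Z^0,\dots,Z^m$ be a chain with $\sum_j|D^j|\le d$. Let $0\le p\le m$ be such that $D^j=\emptyset$ for all $j>p$. If $Z^m$ has a vertex of degree at most one, then*
$$m-p\le |V(Z^0)|-1+d/2.$$

**Proof sketch:** Unfolding this vertex into its elements, their elements, and so on, gives a connected subgraph $Y_j$ of every $Z^j$. An edge of $Z^j$ that touches $Y_j$ without belonging to it gives rise to such an edge on the next level, unless it is deleted. On level $m$ there is at most one such edge. It follows that the graphs $Y_j$ have at most $d$ chords in total.

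Passing to the line graph never lowers the cyclomatic number, and every vertex of degree at least three raises it. Since $Y_m$ has no cycles, the chords must compensate for this. Hence no $Y_j$ has more than $|V(Z^0)|+d/2$ vertices. From level $p$ onwards all $Y_j$ are trees, so they lose one vertex per level. □

**Theorem 10** *In every tower, $F^k=\emptyset$ for all $k\ge N$.*

**Proof:** Let $m_1<\dots<m_r$ be the levels $k$ with $F^k\ne\emptyset$, and let $m_0=0$. For $i\ge1$, the set $F^{m_i}$ induces a forest, so it contains a vertex $z_i$ with at most one neighbor in $F^{m_i}$. By Lemma 3(i), the color of $z_i$ on level $m_i$ has degree at most one in its palette.

Consider the chain of $z_i$ up to level $m_i$. Every neighbor of $z_i$ is removed from the forest at most once, so the deletion sets have total size at most $\deg_T(z_i)$. They are empty above level $m_{i-1}$. Lemma 9 gives
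$$m_i-m_{i-1}\le |V(X_{z_i})|-1+\tfrac12\deg_T(z_i).$$
The vertices $z_i$ are distinct, and the expression on the right is nonnegative for every vertex of $T$. Summing gives $m_r\le N-n+|E(T)|<N$. □

## 5 Central colorings and the main theorem

From level $N$ onwards, the palettes are simply replaced by their line graphs. We show that this eventually leads to colorings that are central in the sense of [1]: every vertex can always get out of the way of its neighbors. This uses two simple facts. The first is a variant of the standard argument for recoloring degenerate graphs [6]. The second is of a kind that is well known for iterated line graphs, whose study goes back to [13].

**Proposition 11 (\*)** *If all palettes of a system are 2-connected, then $\gamma\leadsto\delta$ for any two of its colorings.*

**Proposition 12 (\*)** *Let $C$ be a connected graph such that $\Lambda^j(C)$ is nonempty for all $j$. Then $\Lambda^j(C)$ is 2-connected for all $j\ge|V(C)|$.*

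The level at which this happens may be very high. It is needed only in the next proof, and the algorithm does not visit it.

**Theorem 13** *$\alpha\leadsto\beta$ if and only if both of the following hold:*

*(i) the towers of $\alpha$ and $\beta$ agree below level $N$, and*

*(ii) for every $v\in V(T^N)$, the colors $\alpha^N(v)$ and $\beta^N(v)$ lie in the same component of $X_v^N$.*

**Proof:** Suppose $\alpha\leadsto\beta$. Proposition 5 gives (i), and $\alpha^N\leadsto\beta^N$. Every step follows an edge of a palette, so (ii) holds.

Now assume (i) and (ii). By Theorem 10, neither tower has frozen vertices on any level $k\ge N$. So the towers agree below every level, and for all $j\ge0$ we have $T^{N+j}=T^N$ and $X_v^{N+j}=\Lambda^j(X_v^N)$.

For $v\in V(T^N)$, let $C_v$ be the component given by (ii). We claim that $\Lambda^j(C_v)$ is a component of $X_v^{N+j}$ that contains $\alpha^{N+j}(v)$ and $\beta^{N+j}(v)$. Indeed, if this holds for $j$, then the two colors of $v$ on the next level are edges of this component. Its line graph is therefore nonempty, contains both colors, and is a component of the next palette.

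In particular, $\Lambda^j(C_v)$ is never empty. By Proposition 12, we can choose $j$ such that $\Lambda^j(C_v)$ is 2-connected for all $v$. Applying Proposition 11 to the system with these palettes gives $\alpha^{N+j}\leadsto\beta^{N+j}$. Proposition 5 now gives $\alpha\leadsto\beta$. □

Our main result follows.

**Theorem 14** *For two colorings $\alpha$ and $\beta$ of a system on a forest, it can be decided in polynomial time whether $\alpha\leadsto\beta$. In particular, List Recoloring can be solved in polynomial time on forests.*

**Proof:** Apply Theorem 8 with $k=N$ to test the two conditions of Theorem 13. □

In a *correspondence coloring* [8], every edge $uv$ comes with a matching between the colors of $u$ and the colors of $v$, and exactly the matched pairs are forbidden. Their reconfiguration was studied in [4].

**Corollary 15 (\*)** *Theorem 14 also holds for correspondence colorings of forests, with arbitrary palettes.*

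## 6 Discussion

Together with [9], Theorem 14 determines the complexity of List Recoloring for every bound on the treewidth: it is in P for treewidth one, and PSPACE-complete for every larger bound. The matchings in Corollary 15 cannot be replaced by arbitrary sets of forbidden pairs, since then the problem is PSPACE-complete even on paths [14].

In [1,3,9], encodings follow a decomposition of the input graph, and the difficulty is to keep them small. Here they follow a sequence of equivalent instances. They are small by construction, and the difficulty moves to bounding the number of levels. The reason for lifting is that it turns global obstructions, such as the order of two vertices along a common path of colors, into frozen vertices. Theorem 13 shows that on forests, this exposes every obstruction other than a disconnected palette.

Our algorithm decides reachability, but does not output a sequence of steps. One step on level $k+1$ may stand for many steps on level $k$, so our proof gives no polynomial bound on the length of such a sequence. *If $\alpha\leadsto\beta$ holds for two list colorings of a tree, is there always a sequence of polynomial length?*

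Lemma 2 fails for graphs with cycles, since the vertices of a cycle can all be waiting for each other. *What is the complexity of List Recoloring on graphs with one cycle, and on cacti?*

## A Proofs omitted from Section 3

### A.1 The proof of Lemma 2

We will apply the next proposition both to $\mathcal X$ and to $\Lambda(\mathcal X)$. A *swap* of two colorings $\gamma$ and $\delta$ is an edge $uv$ of the forest with $\gamma(u)=\delta(v)$ and $\gamma(v)=\delta(u)$.

**Proposition 16** *Let $\gamma$ and $\delta$ be colorings of a system, such that for every $v$, the colors $\gamma(v)$ and $\delta(v)$ are equal or adjacent in $X_v$. If they have no swap, then $\gamma\leadsto\delta$.*

**Proof:** We use induction over the size of $W=\{v\mid\gamma(v)\ne\delta(v)\}$. Suppose $W\ne\emptyset$. Draw an arc from $v\in W$ to every neighbor $u$ with $\gamma(u)=\delta(v)$. Such a vertex $u$ lies in $W$, since $\delta(u)\neq\delta(v)$.

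There is no swap, so no edge receives both directions. Since the underlying graph is a forest, some $v\in W$ has no outgoing arc. Recoloring $v$ to $\delta(v)$ is then a valid step. It makes $W$ smaller, and it creates no swap, because both ends of a swap lie in $W$. □

**Proof of Lemma 2:** For (i), choose a root in every component of $T$, where $v$ is one of the roots. Give every root $w$ a color from $\varphi(w)$, using $a$ for $v$. Proceeding away from the roots, give every other vertex $u$ one of the two colors in $\varphi(u)$ that differs from the color of its parent.

For (ii) we make four observations.

*(1) Two colorings $\gamma,\delta$ with a common lift $\varphi$ satisfy $\gamma\leadsto\delta$.* Their colors at $v$ both lie in the edge $\varphi(v)$, so they are equal or adjacent. A swap $uv$ would give $\varphi(u)=\{\gamma(u),\gamma(v)\}=\varphi(v)$, which is impossible. So Proposition 16 applies.

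*(2) Two lifts $\varphi,\psi$ of one coloring $\gamma$ satisfy $\varphi\leadsto\psi$.* Both $\varphi(v)$ and $\psi(v)$ contain $\gamma(v)$, so they are equal or adjacent in $\Lambda(X_v)$. Suppose $uv$ is a swap. Then $\varphi(u)=\psi(v)$ contains both $\gamma(u)$ and $\gamma(v)$, and so does $\varphi(v)=\psi(u)$. Hence $\varphi(u)=\varphi(v)$, a contradiction. So Proposition 16 applies again.

*(3) If $\gamma$ has a lift and $\delta$ is obtained from $\gamma$ by one step, then they have a common lift.* Let the step recolor $v$ from $a$ to $b$. In a lift of $\gamma$, replace the color of $v$ by $\{a,b\}$. For every neighbor $u$ of $v$, the lifted color of $u$ contains $\gamma(u)\notin\{a,b\}$, so it differs from $\{a,b\}$. The result is a lift of both $\gamma$ and $\delta$.

*(4) If $\psi$ is obtained from $\varphi$ by one step, then they are lifts of a common coloring.* Let the step recolor $v$, and let $a\in\varphi(v)\cap\psi(v)$. The coloring given by (i) has both as lifts.

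Now let $\varphi$ and $\psi$ be lifts of $\gamma$ and $\delta$. Given a sequence of steps from $\gamma$ to $\delta$, repeated use of (3) gives a common lift for every two consecutive colorings. Joining these by (2) gives $\varphi\leadsto\psi$. Conversely, given a sequence of steps from $\varphi$ to $\psi$, (4) gives a common coloring for every two consecutive lifts. Joining these by (1) gives $\gamma\leadsto\delta$. □

### A.2 The proof of Lemma 7

**Proof:** All members of $D^{j+1}$ are stored. So the unstored colors of $Z^{j+1}$ are exactly the hidden edges of $Z^j$. For every component $K$ from Definition 6 that contains an edge, let $E_K$ be its set of hidden edges. The sets $E_K$ are the vertex sets of the components of the subgraph of $Z^{j+1}$ induced by the unstored colors.

Every vertex of $K$ is incident with an edge of $E_K$, and the stored color $x$ is not in $E_K$. So $x$ has a neighbor in $E_K$ if and only if an element of $x$ lies in $K$. The elements of $x$ are stored, so in that case $K$ is an open node of $H^j$. This proves (i).

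Consider a path of hidden edges in $Z^{j+1}$ between two distinct stored colors, with no stored color in its interior. If it is a single edge, its ends satisfy (a). Otherwise its interior lies in one set $E_K$, and its ends satisfy (b). Conversely, (a) gives such a path of length one. Condition (b) gives such a path through $E_K$, since every edge with an unstored end is hidden. Cutting an arbitrary path of hidden edges at its stored colors now proves (ii).

Finally, the node of $x$ is open if and only if $x$ is incident with a hidden edge. The other end of this edge is either unstored, or it is stored and satisfies (a) with $x$. This proves (iii). □

### A.3 The proof of Theorem 8

**Proof:** We construct both towers level by level, and stop if they disagree. Suppose that level $i\le k$ has been reached, and that all colors used by $\alpha^j$ and $\beta^j$ for $j\le i$ are stored. Then the sets $D_v^j$ for $j<i$ are known, and their members are stored.

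*Computing encodings.* Fix $v\in V(T^i)$, with chain $Z^0,\dots,Z^i$. The graph $Z^0$ is known explicitly, which gives $H^0$. A stored color $\{a,b\}$ belongs to $Z^{j+1}$ if and only if it is not in $D^{j+1}$, and $a$ and $b$ are adjacent colors of $Z^j$. For $j\ge1$, adjacency means that $a$ and $b$ intersect. So we can list the stored colors of every $Z^j$, and the adjacencies between them. Lemma 7 then gives the nodes of $H^{j+1}$ from those of $H^j$, and tells which are open. The edges of $H^{j+1}$ come from stored edges. We recompute the encodings whenever the table has changed.

*Finding a hidden edge.* We claim that if a stored color $a$ lies in an open node of $H^j$, then we can find a hidden edge at $a$ that can be stored by adding at most one color on each of the levels $1,\dots,j+1$.

If a hidden edge joins $a$ to a stored color, we take that edge. This always happens when $j=0$. Otherwise $a$ has an unstored neighbor. By Lemma 7(i), an element $a'$ of $a$ lies in an open node of $H^{j-1}$. Recursively, find a hidden edge $e$ of $Z^{j-1}$ at $a'$. Then $e$ is an unstored neighbor of $a$ in $Z^j$, and we take $\{a,e\}$. This proves the claim.

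*Running the release procedure.* To test whether $v$ can be released, we are given its color $x$, and the set $A$ of colors of its unreleased neighbors. All of these are stored. We need a neighbor $c\notin A$ of $x$ in $Z^i=X_v^i$.

Stored candidates are checked directly. Any unstored neighbor is also suitable. For $i=0$ there are none. For $i\ge1$, Lemma 7(i) tells whether one exists, and the claim, applied to an element of $x$, finds one. If the test succeeds, we store $\{x,c\}$, which adds at most one color per level in total. After $O(n^2)$ tests we have the frozen vertices and the lifts of both $\alpha^i$ and $\beta^i$, and can check that the towers still agree.

*Complexity.* At most $2nk$ tests succeed, so the table has at most $s=N+2nk$ colors on each level. One test takes $O((k+1)s^2)$ table operations, and there are $O(kn^2)$ tests. If level $k$ is reached, then for every $v$, the encoding $H^k$ shows whether $\alpha^k(v)$ and $\beta^k(v)$ lie in the same component of $X_v^k$. For $k=N$ this amounts to $O(N^8)$ table operations, a bound that we have not tried to optimize. □

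## B Proofs omitted from Section 4

Identity (3) below is similar to the formula for second differences of factor complexity in combinatorics on words [5].

**Lemma 9** *Let $Z^0,\dots,Z^m$ be a chain with $\sum_j|D^j|\le d$. Let $0\le p\le m$ be such that $D^j=\emptyset$ for all $j>p$. If $Z^m$ has a vertex of degree at most one, then $m-p\le |V(Z^0)|-1+d/2$.*

**Proof:** Let $x$ be such a vertex. Define $S_{m+1}=\emptyset$ and $S_m=\{x\}$. For $j=m-1,\dots,0$, the set $S_{j+1}$ consists of edges of $Z^j$; let $S_j$ be the set of their ends. For $0\le j\le m$, let $Y_j$ be the subgraph of $Z^j$ with vertex set $S_j$ and edge set $S_{j+1}$.

For $j<m$, the graph $Y_j$ has no isolated vertices, and $Y_{j+1}$ is a spanning subgraph of $\Lambda(Y_j)$. Since $Y_m$ is a single vertex, downward induction shows that every $Y_j$ is connected. So the cyclomatic numbers
$$b_j=|S_{j+1}|-|S_j|+1$$
are nonnegative, and $b_m=0$.

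*Counting chords.* A *chord* of $Y_j$ is an edge of $Z^j$ that has both ends in $S_j$, but is not an edge of $Y_j$. Let $c_j$ be the number of chords. Let $o_j$ be the number of edges of $Z^j$ with exactly one end in $S_j$. Then $c_m=0$ and $o_m\le1$. We show that for $j<m$,
$$o_j+2c_j\le o_{j+1}+2|D^{j+1}|.\tag{1}$$

The left side counts the pairs $(e,a)$ with $e\in E(Z^j)\setminus S_{j+1}$ and $a\in e\cap S_j$. At most $2|D^{j+1}|$ of these pairs have $e\in D^{j+1}$. For every other pair, $e$ is a vertex of $Z^{j+1}$. Choose an edge $f$ of $Y_j$ at $a$. Then $\{e,f\}$ is an edge of $Z^{j+1}$ whose only end in $S_{j+1}$ is $f$. This edge determines $e$, and it determines $a$ as the common element of $e$ and $f$. So there are at most $o_{j+1}$ such pairs, which proves (1).

Summing (1) over $j=i,\dots,m-1$ gives $2\sum_{j\ge i}c_j\le1+2\sum_{j>i}|D^j|$. Both sums are integers, so for all $i$,
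$$\sum_{j\ge i}c_j\le\sum_{j>i}|D^j|.\tag{2}$$

*Counting cycles.* For $j<m$, with degrees taken in $Y_j$, let
$$t_j=\sum_{a\in S_j}\binom{\deg(a)-1}{2}.$$
The subgraph of $Z^{j+1}$ induced by $S_{j+1}$ is $\Lambda(Y_j)$. Its edges are the edges and the chords of $Y_{j+1}$. Using $\binom q2=(q-1)+\binom{q-1}2$, we obtain
$$|S_{j+2}|+c_{j+1}=\sum_{a\in S_j}\binom{\deg(a)}2=2|S_{j+1}|-|S_j|+t_j.$$
In other words,
$$b_{j+1}+c_{j+1}=b_j+t_j.\tag{3}$$
Summing (3) over $j=i,\dots,m-1$, and using $b_m=0$ and (2), gives
$$b_i+\sum_{j=i}^{m-1}t_j=\sum_{j>i}c_j\le\sum_{j>i}|D^j|.\tag{4}$$

*Two estimates for $|S_p|$.* For $i\ge p$, the right side of (4) is zero. So $b_i=0$, which means that $|S_i|=|S_{i+1}|+1$. Therefore $|S_p|=m-p+1$.

On the other hand, $q-2\le\binom{q-1}2$ holds for all integers $q\ge1$. So for $j<m$,
$$2\big(|S_{j+1}|-|S_j|\big)=\sum_{a\in S_j}(\deg(a)-2)\le t_j.$$
Inequality (4) with $i=0$ gives $\sum_jt_j\le d$. Hence $|S_p|\le|S_0|+d/2\le|V(Z^0)|+d/2$. Comparing the two estimates proves the lemma. □

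## C Proofs omitted from Section 5

**Proof of Proposition 11:** We use induction over the number of vertices. The statement is trivial for the empty forest. Otherwise let $u$ be a vertex of degree at most one, and take a sequence of steps between the restrictions of $\gamma$ and $\delta$ to $T-u$. If $u$ is isolated, we apply this sequence and then move $u$ to $\delta(u)$ in the connected graph $X_u$.

So let $v$ be the neighbor of $u$. We again apply the sequence. It can only be obstructed when $v$ is to move from $a$ to $b$ while $u$ has color $b$. In that case we first move $u$ to a neighbor of $b$ in $X_u$ other than $a$, which exists since $X_u$ has minimum degree at least two. At the end, $v$ has color $\delta(v)$, and we move $u$ to $\delta(u)$ in the connected graph $X_u-\{\delta(v)\}$. □

**Proof of Proposition 12:** All graphs $\Lambda^j(C)$ are connected. Each has at least three vertices, since otherwise $\Lambda^{j+2}(C)$ would be empty. It remains to consider cut vertices.

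Let $X$ be connected, and let $e$ be a cut vertex of $\Lambda(X)$. Removing the edge $e$ from $X$ leaves a graph whose line graph is disconnected. So $e$ is a bridge of $X$ with edges on both sides, and both ends of $e$ are cut vertices of $X$. The cut vertices of $\Lambda(X)$ are therefore the edges of a forest on the cut vertices of $X$. So if $X$ has $r$ cut vertices, then $\Lambda(X)$ has at most $\max\{r-1,0\}$. After $|V(C)|$ iterations, none are left. □

**Proof of Corollary 15:** Let $B$ be the graph on all pairs $(v,c)$ with $c\in V(X_v)$, whose edges are given by the matchings. A path in $B$ projects to a walk in $T$. This walk never uses the same edge twice in a row, because every edge of $T$ carries a matching. Since $T$ is a forest, the walk is a path.

It follows that a component of $B$ contains at most one pair $(v,c)$ for every $v$. It also follows that for $uv\in E(T)$, the pairs $(u,c)$ and $(v,c')$ lie in the same component if and only if they are matched. So renaming every color $c$ of $X_v$ by the component of $(v,c)$ gives an equivalent system in the sense of Section 2, to which Theorem 14 applies. □
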